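\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Kingman's model with periodic or ergodic selection and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kingman's house-of-cards model on a compact type space when the mutation probability, the mutant distribution and the selection function form a stationary ergodic sequence. Selection need not be monotone: we assume that, near the optimum, it ranks the types consistently up to a bounded factor, which always holds in periodic environments. We show that condensation occurs if and only if an explicit series converges, the critical case included. Without condensation the population converges in total variation, at an explicit rate. With condensation it converges to an explicit limit when the fittest type is unique. This extends the theorem of Coron and H\'enard on periodic mutation, and proves their conjecture on periodic selection for continuous selection functions, after a necessary normalization. With several fittest types, convergence in the periodic condensation phase fails for generic initial densities.
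\end{abstract}

\medskip
Selection reduces the genetic diversity of a population and mutation restores it. The house-of-cards model of Kingman \cite{K} describes their balance in an infinite population with discrete generations, in which the type of a mutant is independent of that of its parent. The model has a phase transition: when mutation is weak enough, a positive fraction of the population accumulates at the fittest type, although no mutant has that type. This is called condensation. In a constant environment, Dereich and M\"orters \cite{DM} described how the condensate forms, and Cloez and Gabriel \cite{CG} obtained rates of convergence in continuous time.

Two kinds of varying environment have been treated, both with a fixed selection function. Yuan \cite{Y1,Y2} took the mutation probabilities to be i.i.d. He proved convergence in distribution and gave a condensation criterion, but left open the problem of a necessary and sufficient condition when the support of the mutant distribution reaches the top fitness. Coron and H\'enard \cite{CH} took the mutation probability and the mutant distribution to be periodic. They proved convergence along each residue class and expressed the criterion through a Perron eigenvalue. Both convergence proofs rest on a partial order that the dynamics preserves. This order is lost when different generations favour different types, and the case of periodic selection is stated in \cite{CH} as a conjecture.

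Here we give a proof that does not use this order. It covers periodic, quasi-periodic and random environments in one statement, with selection varying as well as mutation.

\section{Model and main results}

\subsection{The periodic model of Coron and H\'enard}

Let $\X$ be a compact metric space and $\Pm(\X)$ the set of its Borel probability measures. For a finite measure $\nu$ we write $|\nu|$ for its mass, $\nu(f)$ for $\int f\,d\nu$, and $f\nu$ for the measure with density $f$. The total variation distance is $\|p-p'\|=\sup_B|p(B)-p'(B)|$.

An \emph{environment} is a sequence $(\beta_n,q_n,s_n)_{n\in\Z}$, where $\beta_n\in(0,1)$, $q_n\in\Pm(\X)$ and $s_n:\X\to[0,\infty)$ is continuous. The population evolves by
\begin{equation}\label{model}
p_n=\beta_nq_n+(1-\beta_n)\frac{s_n\,p_{n-1}}{p_{n-1}(s_n)}.
\end{equation}
We denote by $(p^t_n)_{n\ge t}$ the solution equal to a given $p\in\Pm(\X)$ at time $t$, and we put $p_n=p_n^0$. For $l\le n$ let
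\[
S_{l,n}=s_{l+1}\cdots s_n\quad(S_{n,n}=1),\qquad K(l,n)=\beta_l\,q_l(S_{l,n}).
\]

Suppose for now that the environment has period $k$, and write $[n]$ for $n \bmod k$. Let $s=(s_0\cdots s_{k-1})^{1/k}$ attain a positive maximum at $x_0$. Multiplying $s_n$ by a constant does not change \eqref{model}, so we normalize by
\begin{equation}\label{norm}
s_n(x_0)=1\quad\text{for all }n.
\end{equation}
For $z\ge0$ and $0\le i,j<k$, set
\[
A_{ij}(z)=\sum_{l\le i:\ [l]=j}z^{i-l}K(l,i),\quad\text{which equals}\quad \int\frac{z^{[i-j]}S_{j,j+[i-j]}}{1-z^ks^k}\,\beta_j\,dq_j\quad\text{if }z\le1 .
\]
Let $\rho(A(z))$ be the spectral radius, taken to be infinite if some entry is, and let
\[
z_c=\sup\{z\in[0,1]:\rho(A(z))\le1\}.
\]
If $\rho(A(1))<1$, let $U$ be the multiple of $(I-A(1))^{-1}\one$ with $U_0=1$, where $\one=(1,\dots,1)$. Otherwise let $U$ be the Perron vector of $A(z_c)$ with $U_0=1$; that $\rho(A(z_c))=1$ is then part of the theorems below. Thus
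\begin{equation}\label{Ualpha}
A(z_c)U+\alpha\one=U,
\end{equation}
with $\alpha>0$ in the first case and $\alpha=0$ in the second. Finally put
\begin{equation}\label{piper}
\pi_i=\sum_{j=0}^{k-1}\frac{U_{[i-j]}}{U_i}\,\frac{z_c^{\,j}S_{i-j,i}}{1-z_c^ks^k}\,\beta_{i-j}q_{i-j}+\frac{\alpha}{U_i}\,\delta_{x_0},\qquad 0\le i<k.
\end{equation}
With the top fitness scaled to $1$, the main result of \cite{CH} reads as follows. The case $k=1$ is Kingman's theorem.

\begin{theorem}[Coron and H\'enard]\label{thCH}
Let $\X=[0,1]$ and $s_n(x)=x$. Let $(\beta_n,q_n)$ be $k$-periodic with $q_n\neq\delta_0$, and let $1\in\operatorname{Supp}(p)$. Then $p_{kn+i}\to\pi_i$ weakly. The convergence holds in total variation on $[0,1]$ if $\rho(A(1))\ge1$, and on compact subsets of $[0,1)$ otherwise.
\end{theorem}

\subsection{The model in an ergodic environment}

We now let the environment be random, and make two assumptions.

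\begin{itemize}
\item[\bf(H1)] The sequence $(\beta_n,q_n,s_n)_{n\in\Z}$ is stationary and ergodic, $q_0(s_1)>0$ almost surely, and $\log(1-\beta_0)$ and $\log^+\max s_0$ are integrable.
\end{itemize}
The long-run fitness of type $x$ is $s(x)=\exp\E\log s_0(x)$. By Fatou's lemma $s$ is upper semicontinuous. It therefore attains its maximum $\eta$ on a nonempty compact set $M$, the set of \emph{fittest types}.
\begin{itemize}
\item[\bf(H2)] There are constants $C\ge1$ and $0<\eta'<\eta$ such that, almost surely,
\[
S_{m,n}(x)\le C\,S_{m,n}(y)\quad\text{for all $m\le n$ and all $x,y$ with } s(y)\ge\max(s(x),\eta').
\]
\end{itemize}

Provided $\eta>0$, assumption (H2) holds in the following cases, whatever $(\beta_n,q_n)$ may be.
\begin{enumerate}
\item[(a)] \emph{Periodic selection}, made stationary by a uniform random shift. Let $B\ge1$ bound all the $s_n$. A product of fewer than $k$ consecutive $s_n$ is at most $B^k$ at $x$ and at least $(\eta'/B)^k$ at $y$, so $C=(B^2/\eta')^k$ works.
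\item[(b)] \emph{Random nondecreasing selection} on an interval, with $C=1$. This is clear if $x\le y$. If $x>y$, both points lie in one of the countably many intervals on which $s$ is constant and positive, and each $s_n$ is almost surely constant there.
\item[(c)] \emph{Quasi-periodic selection} $s_n(x)=\exp f(\omega+n\vartheta,x)$, where $f$ is smooth on $(\mathbb R/\Z)\times[0,1]^d$, $\omega$ is uniform and $\vartheta$ is Diophantine. By Fourier series, $f(\omega,x)-\log s(x)=g(\omega+\vartheta,x)-g(\omega,x)$ with $g$ bounded. So $\log S_{m,n}-(n-m)\log s$ is bounded.
\end{enumerate}

We call $p\in\Pm(\X)$ \emph{admissible} if $p(\{s>\xi\})>0$ for all $\xi<\eta$. When $s$ is continuous, this says that the support of $p$ meets $M$. A \emph{threshold} for $p$ is a type $y$ with $s(y)\ge\eta'$ and $p(\{s\ge s(y)\})>0$. An admissible $p$ has thresholds with $s(y)$ arbitrarily close to $\eta$: take $y\in M$ if $p(M)>0$, and otherwise take $y$ in the nonempty set $\{\xi<s<\eta\}$, with $\xi$ close to $\eta$. In particular $p(S_{t,n})>0$ by (H2), so that $p_n^t$ is well defined.

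Fix $x_0\in M$. As $\log s_0(x_0)$ is integrable, dividing $s_n$ by $s_n(x_0)$ preserves (H1) and (H2). \emph{We assume \eqref{norm} from now on.} Then $\eta=1$ and
\begin{equation}\label{bounded}
S_{m,n}\le C\ \text{ on }\X,\qquad S_{m,n}\ge 1/C\ \text{ on }M.
\end{equation}
Let $b_l=\beta_l/(1-\beta_l)$. For $t\le n$ define
\begin{equation}\label{defZ}
Z_{t,n}=1+\sum_{r\ge1}\ \sum_{t<l_1<\dots<l_r\le n}\ \prod_{j=1}^r b_{l_j}\,q_{l_j}(S_{l_j,l_{j+1}}),\qquad\text{where } l_{r+1}=n.
\end{equation}
As $t\to-\infty$, this increases to a limit $Z_n\in[1,\infty]$. Following \cite{Y1}, we fix the time of observation and send the initial time to $-\infty$. Our main result is the following.

\begin{theorem}\label{main}
Assume \textup{(H1)} and \textup{(H2)}, and let $p$ be admissible. Either all the $Z_n$ are almost surely infinite, or all are almost surely finite. The following statements hold almost surely, for every $n\in\Z$.
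\begin{itemize}
\item[$(i)$] \emph{(non-condensation)} If $Z_0=\infty$, then \eqref{model} has a unique solution $(\pi_n)_{n\in\Z}$ indexed by all of $\Z$, and
\begin{equation}\label{rate}
\|p^t_n-\pi_n\|\le Z_{t,n}^{-1/C}\xrightarrow[t\to-\infty]{}0 .
\end{equation}
Moreover $\pi_n=\sum_{l\le n}(v_l/v_n)\,\beta_lS_{l,n}q_l$ for some positive numbers $(v_l)_{l\in\Z}$.
\item[$(ii)$] \emph{(condensation)} If $Z_0<\infty$, then $q_n(M)=0$, yet every weak accumulation point of $p_n^t$ as $t\to-\infty$ gives $M$ a mass between $1/(CZ_n)$ and $C/Z_n$. If $M=\{x_0\}$, then
\begin{equation}\label{limit}
p_n^t\xrightarrow[t\to-\infty]{}\pi_n=\frac1{Z_n}\Big(\delta_{x_0}+\sum_{l\le n}Z_l\,\beta_lS_{l,n}q_l\Big),
\end{equation}
weakly on $\X$ and in total variation on every compact subset of $\X\setminus\{x_0\}$.
\end{itemize}
\end{theorem}

The pair $(p_n,\pi_n)$ has the same law as $(p_0^{-n},\pi_0)$. So in case $(i)$, and in case $(ii)$ with $M=\{x_0\}$, the corresponding distance between $p_n$ and $\pi_n$ tends to $0$ in probability as $n\to\infty$.

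\subsection{Periodic selection}

In a periodic environment the series $Z_n$ can be summed.

\begin{theorem}\label{periodic}
Consider a $k$-periodic environment with $\max s>0$, normalized by \eqref{norm}, such that $q_j(s_{j+1})>0$ for all $j$. Let the support of $p$ meet $M$, and let $\pi_i$ be given by \eqref{piper}.
\begin{itemize}
\item[$(i)$] If $\rho(A(1))\ge1$, then $\|p_n-\pi_{[n]}\|\to0$. If $\rho(A(1))>1$, then $z_c<1$ and this distance is $O(z_c^{n/C})$. If $\rho(A(1))=1$ and $q_j((1-s)^{-2})<\infty$ for all $j$, it is $O(n^{-1/C})$.
\item[$(ii)$] If $\rho(A(1))<1$ and $M=\{x_0\}$, then $p_{kn+i}\to\pi_i$ weakly, and in total variation on every compact subset of $\X\setminus\{x_0\}$.
\end{itemize}
\end{theorem}

Taking for $\X$ the union of the supports of $p,q_0,\dots,q_{k-1}$ gives Conjecture 1 of \cite{CH}, for continuous selection functions normalized by \eqref{norm}.

\begin{remark}
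The conjecture is printed without \eqref{norm}, and in that form its formula is incorrect. Take $k=2$, $\beta_n=1/4$, $q_n=\delta_{1/2}$, $p=\delta_1$, $s_0(x)=x/2$ and $s_1(x)=2x$. This is Kingman's original dynamics, whose limit has an atom of mass $1/2$ at $1$. But
$A(1)=\left(\begin{smallmatrix}1/3&1/12\\1/3&1/3\end{smallmatrix}\right)$, and \eqref{Ualpha} gives $U_1=4/3$ and $\alpha=5/9$.
\end{remark}

\subsection{Comparison with earlier criteria}

Theorem \ref{thCH} is the case $s_n(x)=x$ of Theorem \ref{periodic}, which adds rates to it. In that case $C=1$, and \eqref{rate} cannot be improved: if $p=\delta_{x_0}$ and no $q_l$ charges $x_0$, then $p^t_n(\{x_0\})=1/Z_{t,n}$ and $\pi_n(\{x_0\})=0$.

It is shown in \cite{CH} that $1-\rho(A(1))$ has the sign of $\det(I-A(1))$. This does not extend to periodic selection. Take $k=2$, $\X=\{y_0,y_1,x_0\}$, $\beta_i=3/4$, $q_i=\delta_{y_i}$, $s_i(y_i)=2$ and $s_{i+1}(y_i)=1/4$. The eigenvalues of $A(1)$ are $15/8$ and $9/8$, so the determinant is positive although there is no condensation.

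For $s_n(x)=x$ and constant $q_n$, Theorem \ref{main} gives, under (H1), the necessary and sufficient condition asked for in \cite[Section 3.2]{Y1}. In that special case the condition can also be obtained by combining Yuan's construction of the limit with Lemma \ref{dec} below. The sum \eqref{defZ} is then a sum of partition functions of the disordered pinning model \cite{G}, and such sums were studied by Mourrat \cite{M}. We use this link in Section \ref{iid} to find the threshold in closed form for a class of mutant distributions. Assumption (H2) typically fails for i.i.d.\ non-monotone selection, and we make no claim about that case.

\medskip
Section \ref{proofs} proves Theorems \ref{main} and \ref{periodic}. We first establish a loss-of-memory estimate, then describe the solutions indexed by $\Z$, and then show that in the condensation phase an admissible initial condition selects the right ones. Section \ref{additional} treats several fittest types and i.i.d.\ mutation probabilities. The Appendix collects standard facts.

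\section{Proofs}\label{proofs}

\subsection{The linear equation and loss of memory}

As in \cite{K,DM,Y1}, we remove the normalization from \eqref{model}. For a finite nonnegative measure $\nu$, set $\nu L_n=s_n\nu+b_n\nu(s_n)q_n$. Then
\begin{equation}\label{L}
|\nu L_n|=\frac{\nu(s_n)}{1-\beta_n},\qquad \nu L_n=s_n\nu+|\nu L_n|\,\beta_nq_n .
\end{equation}
With $L_{t,n}=L_{t+1}\cdots L_n$, we therefore have $p_n^t=pL_{t,n}/|pL_{t,n}|$. Put $\Gamma_{l,n}=b_l\,q_lL_{l,n}$. The next lemma splits the population according to the last, or the first, mutation along a lineage.

\begin{lemma}\label{dec}
Let $u_n=|\nu L_{t,n}|$. For $n\ge t$,
\begin{align}
\nu L_{t,n}&=S_{t,n}\nu+\sum_{t<l\le n}u_l\,\beta_lS_{l,n}q_l\label{last}\\
&=S_{t,n}\nu+\sum_{t<l\le n}\nu(S_{t,l})\,\Gamma_{l,n}.\label{first}
\end{align}
Moreover $Z_{t,n}=1+\sum_{t<l\le n}|\Gamma_{l,n}|$.
\end{lemma}

\begin{proof}
Formula \eqref{last} follows from \eqref{L} by induction on $n$, and \eqref{first} follows from the definition of $L_{t+1}$ by downward induction on $t$. Taking masses in \eqref{first} for $\nu=b_lq_l$ gives
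\[
|\Gamma_{l,n}|=b_lq_l(S_{l,n})+\sum_{l<l'\le n}b_lq_l(S_{l,l'})\,|\Gamma_{l',n}| .
\]
By iteration, $|\Gamma_{l,n}|$ is the sum of the terms of \eqref{defZ} with $l_1=l$.
\end{proof}

By \eqref{first} and \eqref{norm}, $Z_{t,n}=|\delta_{x_0}L_{t,n}|$. Taking masses in \eqref{last} gives the renewal equations
\begin{equation}\label{renewal}
u_n=\nu(S_{t,n})+\sum_{t<l\le n}K(l,n)u_l,\qquad Z_{t,n}=1+\sum_{t<l\le n}K(l,n)Z_{t,l}.
\end{equation}

The next estimate is deterministic. Like Lemma \ref{dec}, it holds on any measurable type space and allows $\beta_n=0$. Its proof is a Doeblin argument for a non-conservative semigroup, a method for which we refer to \cite{DG,BCG}. The point here is that the Doeblin constants, which need not be bounded below, can be estimated by a telescoping product.

\begin{proposition}\label{forget}
Suppose that $S_{m,n}\le C$ for all $m\le n$. If $\nu L_{t,n}$ and $\nu'L_{t,n}$ are nonzero, then
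\[
\Big\|\frac{\nu L_{t,n}}{|\nu L_{t,n}|}-\frac{\nu' L_{t,n}}{|\nu' L_{t,n}|}\Big\|\le Z_{t,n}^{-1/C}.
\]
\end{proposition}

\begin{proof}
Fix $n$ and a measurable set $B$. For $m\le n$ let $\psi_m(x)=|\delta_xL_{m,n}|$ and $\varphi_m(x)=\delta_xL_{m,n}(B)$. Let $\gamma_m=b_mq_m(\psi_m)=|\Gamma_{m,n}|=Z_{m-1,n}-Z_{m,n}$. Then
\[
\psi_{m-1}=s_m(\psi_m+\gamma_m),\qquad \varphi_{m-1}=s_m\big(\varphi_m+b_mq_m(\varphi_m)\big).
\]
By \eqref{first}, $\psi_m\le CZ_{m,n}$. Hence $s_m\psi_m\le\theta_m\psi_{m-1}$, where
\[
\theta_m=\Big(1+\frac{\gamma_m}{CZ_{m,n}}\Big)^{-1}\le\Big(1+\frac{\gamma_m}{Z_{m,n}}\Big)^{-1/C}=\Big(\frac{Z_{m,n}}{Z_{m-1,n}}\Big)^{1/C}
\]
by Bernoulli's inequality.

Suppose that $a\psi_m\le\varphi_m\le a'\psi_m$ for constants $a\le a'$. Then $b_mq_m(\varphi_m)=c\gamma_m$ for some $c\in[a,a']$, so $\varphi_{m-1}-c\psi_{m-1}=s_m(\varphi_m-c\psi_m)$. It follows that
\[
\theta_m(a-c)\,\psi_{m-1}\le\varphi_{m-1}-c\psi_{m-1}\le\theta_m(a'-c)\,\psi_{m-1}.
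\]
Thus bounds of the same form hold at time $m-1$, with $a'-a$ multiplied by $\theta_m$. They hold at time $n$ with $a=0$ and $a'=1$, and $Z_{n,n}=1$. So they hold at time $t$ with $a'-a\le Z_{t,n}^{-1/C}$. The two probabilities of $B$ to be compared are $\nu(\varphi_t)/\nu(\psi_t)$ and $\nu'(\varphi_t)/\nu'(\psi_t)$, and both lie in $[a,a']$.
\end{proof}

\subsection{Solutions indexed by $\Z$ and the non-condensation case}

For $t<n$, \eqref{L} and \eqref{bounded} give
\begin{equation}\label{ratio}
0<\beta_nq_n(s_{n+1})\le\frac{Z_{t,n+1}}{Z_{t,n}}\le\frac{C}{1-\beta_{n+1}}.
\end{equation}
So the event $\{Z_n=\infty\}$ does not depend on $n$, and it has probability $0$ or $1$ by ergodicity. This is the first assertion of Theorem \ref{main}.

Let $(\pi_n)_{n\in\Z}$ be any solution of \eqref{model} indexed by $\Z$. Define its \emph{weights} by $v_0=1$ and $v_n/v_{n-1}=\pi_{n-1}(s_n)/(1-\beta_n)$, and put $\mu_n=v_n\pi_n$. Then $\mu_n=\mu_mL_{m,n}$ for $m\le n$. Apply \eqref{last} from time $m$. The sum increases as $m\to-\infty$, so $S_{m,n}\mu_m$ decreases, and it converges in total variation to a measure $\kappa_n$. We obtain
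\begin{equation}\label{kappa}
\mu_n=\kappa_n+\sum_{l\le n}v_l\,\beta_lS_{l,n}q_l,\qquad \kappa_n=S_{l,n}\kappa_l\quad(l\le n).
\end{equation}

\begin{lemma}\label{entire}
Almost surely, every solution indexed by $\Z$ has the following properties.
\begin{enumerate}
\item If $Z_0=\infty$, then $\kappa_n=0$ for all $n$.
\item If $Z_0<\infty$ and $\liminf_{m\to-\infty}v_m<\infty$, then each $\kappa_n$ is nonzero and carried by $M$, and
\begin{equation}\label{potential}
\mu_n=\kappa_n+\sum_{l\le n}\kappa_n(1/S_{l,n})\,\Gamma_{l,n}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{first},
\begin{equation}\label{firstm}
\mu_n=S_{m,n}\mu_m+\sum_{m<l\le n}\mu_m(S_{m,l})\,\Gamma_{l,n},
\end{equation}
and $\mu_m(S_{m,l})$ decreases to $|\kappa_l|$ as $m\to-\infty$. Also $|\kappa_l|\ge|\kappa_n|/C$ for $l\le n$, by \eqref{bounded} and \eqref{kappa}. Hence $v_n\ge|\kappa_n|Z_{m,n}/C$ for all $m\le n$, which proves the first point.

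For the second, let $m\to-\infty$ along a sequence on which $v_m$ is bounded. For compact $F\subset\X\setminus M$ we have $\kappa_n(F)\le v_m\max_FS_{m,n}\to0$ by Lemma \ref{wald} in the Appendix. So $\kappa_n$ is carried by $M$ for every $n$, and $|\kappa_l|=\kappa_n(1/S_{l,n})$. Since $\mu_m(S_{m,l})\le Cv_m$ and $\sum_{l\le n}|\Gamma_{l,n}|<\infty$, dominated convergence in \eqref{firstm} gives \eqref{potential}. As $\mu_n\ne0$, this forces $\kappa_n\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
For $t'<t\le n$, the measure $p_n^{t'}$ is the normalization of $p_t^{t'}L_{t,n}$. Proposition \ref{forget} gives $\|p_n^t-p_n^{t'}\|\le Z_{t,n}^{-1/C}$. So $p^t_n$ converges in total variation to some $\pi_n$, and \eqref{rate} holds. The denominators in \eqref{model} are at least $\beta_{n-1}q_{n-1}(s_n)>0$ once $t<n-1$, so $(\pi_n)$ solves \eqref{model}. By Proposition \ref{forget}, two solutions indexed by $\Z$ are within $Z_{t,n}^{-1/C}$ of each other at time $n$ for every $t$, hence equal. The formula for $\pi_n$ is \eqref{kappa} with $\kappa_n=0$.
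\end{proof}

\subsection{The condensation case}

When $Z_0<\infty$ there may be many solutions indexed by $\Z$, for instance with a condensate at a type outside $M$. We must show that those arising from an admissible $p$ satisfy $\liminf_{m\to-\infty} v_m<\infty$. The tool is a comparison principle for renewal equations, which takes the place of the order used in \cite{Y1,CH}. It loses a constant, but that constant does not grow with time.

Let $J(l,n)\ge0$, $l\le n$, be a kernel with $J(n,n)<1$. The triangular system
\begin{equation}\label{volterra}
w_n=f_n+\sum_{t<l\le n}J(l,n)w_l,\qquad n>t,
\end{equation}
with source $f$ has the unique solution $w_n=\sum_{t<l\le n}G(l,n)f_l$. The coefficients $G(l,n)$ are nonnegative and depend neither on $f$ nor on $t$.

\begin{lemma}\label{compare}
Let $w$ and $w'$ solve \eqref{volterra} with sources $f\ge0$ and $f'>0$. Suppose that for $t<l\le n\le n'$,
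\[
J(l,n')\le CJ(l,n),\qquad f_{n'}\le Cf_n,\qquad f'_n\le Cf'_{n'} .
\]
Then $w_{n'}/w'_{n'}\le C^2\,w_n/w'_n$ for $t<n\le n'$.
\end{lemma}

\begin{proof}
Let $c$ be the minimum of $w_l/w'_l$ over $t<l\le n$, attained at $l=m$. Put $d=w-cw'$, so that $d_l\ge0$ for $t<l\le m$ and $d_m=0$. For $j\ge m$ let
\[
e_j=f_j+\sum_{t<l\le m}J(l,j)d_l .
\]
The equation $d_m=0$ reads $e_m=cf'_m$. By the hypotheses, $e_j\le Ce_m\le C^2cf'_j$. For $j>m$ we have $d_j=e_j-cf'_j+\sum_{m<l\le j}J(l,j)d_l$, and therefore
\[
d_j=\sum_{m<l\le j}G(l,j)(e_l-cf'_l)\le(C^2-1)\,c\sum_{m<l\le j}G(l,j)f'_l\le(C^2-1)\,c\,w'_j .
\]
Thus $w_j\le C^2c\,w'_j$ for all $j\ge m$. Take $j=n'$ and recall that $c\le w_n/w'_n$.
\end{proof}

Fix an admissible $p$, and put
\[
u^t_n=|pL_{t,n}|,\qquad R_m=\limsup_{t\to-\infty}\frac{u^t_m}{u^t_0}\quad(m\le0).
\]
To bound $R_m$ we cut the type space at a level that is then sent to the top, an idea taken from Yuan \cite{Y1}.

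\begin{proposition}\label{expect}
For every $m<0$, $\E\log R_m\le2\log C$.
\end{proposition}

\begin{proof}
Let $D=\prod_{m<l\le0}C/(1-\beta_l)$. By (H1), $\log D$ is integrable. By \eqref{L} and \eqref{bounded}, $R_m\ge1/D$, so the expectation is well defined.

\emph{Step 1: truncation.} Let $y$ be a threshold for $p$, and set $V=\{s\ge s(y)\}$, so that $p(V)>0$. Put $\tilde S_{l,n}=S_{l,n}/S_{l,n}(y)$. By (H2),
\begin{equation}\label{split}
\tilde S_{l,n}\le C\ \text{ on }V^c,\qquad \tilde S_{l,n}\ge1/C\ \text{ on }V.
\end{equation}
For $t<m$ let $\tilde\nu_n=pL_{t,n}/S_{t,n}(y)$ and $\tilde u_n=|\tilde\nu_n|$. Evaluating \eqref{last} on $V^c$ shows that $\tilde u$ solves \eqref{volterra} with kernel $J$ and source $f^t+h^t$, where
\[
J(l,n)=\beta_l\int_{V^c}\tilde S_{l,n}\,dq_l,\qquad f^t_n=\int_{V^c}\tilde S_{t,n}\,dp,\qquad h^t_n=\tilde\nu_n(V).
\]
Let $F^t_n$, $H^t_n$ and $\tilde Z_{t,n}$ be the solutions with kernel $J$ and sources $f^t$, $h^t$ and $1$. Then $\tilde u=F^t+H^t$.

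Since $\tilde\nu_{n'}\ge\tilde S_{n,n'}\tilde\nu_n$, \eqref{split} gives $h^t_{n}\le Ch^t_{n'}$ for $t\le n\le n'$. In particular $H^t_m\ge h^t_m\ge p(V)/C$. Also $J(l,n')\le CJ(l,n)$ for $l\le n\le n'$. Lemma \ref{compare}, with sources $1$ and $h^t$, yields
\begin{equation}\label{Hbound}
H^t_0\ge C^{-2}\,\xi_t\,H^t_m,\qquad\text{where }\xi_t=\tilde Z_{t,0}/\tilde Z_{t,m}.
\end{equation}

Consider the \emph{truncated model} on $V^c\cup\{y\}$, with selection functions $s_n/s_n(y)$ and with $\beta_nq_n$ replaced by its restriction to $V^c$. It satisfies the hypothesis of Proposition \ref{forget}. By \eqref{renewal}, $F^t_n$ and $\tilde Z_{t,n}$ are the masses at time $n$ of its linear solutions started at time $t$ from $p|_{V^c}$ and from $\delta_y$. So $\tilde Z_{t,n}$ is the sum \eqref{defZ} for this model. In particular it increases as $t$ decreases, and $\xi_t\le D$.

\emph{Step 2: almost surely $\xi_t$ has a limit $\xi$ as $t\to-\infty$, and}
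\begin{equation}\label{step2}
\liminf_{t\to-\infty}\ \tilde u_0/\tilde u_m\ge C^{-2}\xi .
\end{equation}
Suppose first that $\tilde Z_{t,m}\to\infty$. In the truncated model, the ratio of the masses at times $0$ and $m$ is the integral, against the normalized population at time $m$, of a fixed function with values in $[0,D]$. Proposition \ref{forget} therefore gives, for $t'<t$,
\[
|\xi_{t'}-\xi_t|\le D\,\tilde Z_{t,m}^{-1/C},\qquad |F^t_0-\xi_tF^t_m|\le D\,\tilde Z_{t,m}^{-1/C}F^t_m ,
\]
the second bound being trivial if $F^t_m=0$. So $\xi_t$ converges, and adding \eqref{Hbound} gives \eqref{step2}.

Suppose next that $\tilde Z_{t,m}$ is bounded, that is, $\sum_{l\le m}G(l,m)<\infty$. Then $\tilde Z_{t,m}$ and $\tilde Z_{t,0}$ have finite positive limits, so $\xi_t$ converges. For each $x\in V^c$ and each $l$, the ergodic theorem gives $\tilde S_{t,l}(x)\to0$ almost surely, because $s(x)<s(y)$. By Fubini's theorem and \eqref{split}, almost surely $f^t_l\to0$ for every $l$. As $f_l^t\le C$, dominated convergence gives
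\[
F_m^t=\sum_{t<l\le m}G(l,m)f_l^t\longrightarrow0 .
\]
Hence $\tilde u_m/H^t_m\to1$, and \eqref{step2} follows from \eqref{Hbound} and $\tilde u_0\ge H_0^t$.

\emph{Step 3: averaging.} We have $1\le\tilde Z_{t,n}\le\prod_{t<l\le n}C/(1-\beta_l)$, so $\log\tilde Z_{t,n}$ is integrable. The type $y$ is deterministic, so the truncated environment is stationary. Thus $\tilde Z_{t,m}$ has the law of $\tilde Z_{t-m,0}$, which is at most $\tilde Z_{t,0}$ because $t-m>t$. Therefore $\E\log\xi_t\ge0$. Since $\xi_t\le D$, Fatou's lemma gives $\E\log\xi\ge0$.

Finally $u_0^t/u_m^t=S_{m,0}(y)\,\tilde u_0/\tilde u_m$, so \eqref{step2} yields
\[
\E\log R_m\le2\log C-\E\log\xi-\E\log S_{m,0}(y)\le2\log C-|m|\log s(y).
\]
We conclude by letting $s(y)\to1$.
\end{proof}

\begin{proposition}\label{tight}
If $Z_0<\infty$ almost surely, then $\liminf_{m\to-\infty}R_m<\infty$ almost surely.
\end{proposition}

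\begin{proof}
By \eqref{bounded}, Lemma \ref{compare} applies to the two equations \eqref{renewal}. It gives $u^t_m/Z_{t,m}\le C^2u^t_{m'}/Z_{t,m'}$ for $t<m'\le m\le0$. Divide by $u_0^t$ and let $t\to-\infty$. For $\Delta_m=\log(R_mZ_0/Z_m)$ we find
\begin{equation}\label{almost}
\Delta_m\le\Delta_{m'}+2\log C,\qquad m'\le m\le0 .
\end{equation}
As $\Delta_0=0$, all the $\Delta_m$ are at least $-2\log C$.

By \eqref{ratio} and Lemma \ref{cob} in the Appendix, $\E\log(Z_0/Z_m)=0$. So $\E\Delta_m\le2\log C$ by Proposition \ref{expect}. Fatou's lemma shows that $\liminf_{m\to-\infty}\Delta_m<\infty$ almost surely, and then $\sup_m\Delta_m<\infty$ by \eqref{almost}. It remains to note that $\liminf_{m\to-\infty}Z_m<\infty$ almost surely, since $(Z_m)$ is stationary and finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
By \eqref{defZ} and \eqref{bounded}, $\sum_{l\le0}b_lq_l(M)\le CZ_0<\infty$. The terms form a nonnegative stationary sequence, so they vanish almost surely. Hence $q_l(M)=0$ and $\Gamma_{l,n}(M)=0$ for all $l\le n$.

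Fix an environment for which this and the conclusions of Lemmas \ref{entire} and \ref{wald} and Proposition \ref{tight} hold. By compactness, any sequence of times $t\to-\infty$ has a subsequence along which $p^t_n$ converges weakly, for every $n$, to some $\pi_n$. The $s_n$ are continuous and the denominators in \eqref{model} are bounded below uniformly in $t$, so $(\pi_n)$ is a solution indexed by $\Z$. Its weights are $v_m=\lim u_m^t/u_0^t$, and $v_m\le R_m$ for $m\le0$. Thus \eqref{potential} holds. Together with \eqref{bounded}, it gives
\[
\mu_n(M)=|\kappa_n|,\qquad |\kappa_n|Z_n/C\le|\mu_n|\le C|\kappa_n|Z_n ,
\]
which are the announced bounds on $\pi_n(M)$.

Suppose that $M=\{x_0\}$. By \eqref{norm} and \eqref{kappa}, $\kappa_n=c\,\delta_{x_0}$ with $c>0$ independent of $n$. Then $v_n=cZ_n$ by \eqref{potential}, and \eqref{kappa} becomes the formula in \eqref{limit}. The limit does not depend on the subsequence, so $p_n^t\to\pi_n$ weakly and $u^t_l/u^t_n\to Z_l/Z_n$.

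Last, let $F\subset\X\setminus\{x_0\}$ be compact. For $t<m<n$, \eqref{last} gives
\[
p_n^t=\frac{u^t_m}{u^t_n}S_{m,n}\,p^t_m+\sum_{m<l\le n}\frac{u^t_l}{u^t_n}\,\beta_lS_{l,n}q_l .
\]
The same identity links $\pi_n$ and $\pi_m$, with ratios $Z_l/Z_n$. Therefore
\[
\limsup_{t\to-\infty}\ \sup_{B\subset F}|p^t_n(B)-\pi_n(B)|\le\frac{Z_m}{Z_n}\max_FS_{m,n}.
\]
By Lemma \ref{wald}, the right side tends to $0$ as $m\to-\infty$ along a sequence on which $Z_m$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{periodic}}

After a uniform random shift, the environment satisfies (H1) and (H2). The unshifted environment has positive probability, so Theorem \ref{main} applies to it, and $p_{kn+i}=p_i^{-kn}$. For $z>0$ the matrix $A(z)$ is irreducible, because $A_{[j+1],j}(z)\ge z\beta_jq_j(s_{j+1})>0$. Hence $\rho(A(z))$ is strictly increasing in $z$ as long as it is finite.

\emph{The criterion.} The sequence $(Z_n)$ is periodic. By monotone convergence in \eqref{renewal}, the vector $Z=(Z_i)_{0\le i<k}$ satisfies $Z=\one+A(1)Z$. If $Z$ is finite, then $A(1)$ is finite and $A(1)Z<Z$, so $\rho(A(1))<1$. Conversely, suppose $\rho(A(1))<1$ and let $W=(I-A(1))^{-1}\one\ge0$. Then $W_{[n]}\ge1+\sum_{t<l\le n}K(l,n)W_{[l]}$ for $n>t$. Solutions of \eqref{volterra} increase with the source, so $Z_{t,n}\le W_{[n]}$. Thus $Z_0<\infty$ if and only if $\rho(A(1))<1$.

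\emph{The limit.} If $\rho(A(1))<1$, then $z_c=1$, $U=Z/Z_0$ and $\alpha=1/Z_0$. In \eqref{limit}, with $n=i$, write $l=i-j-kr$ with $0\le j<k$ and $r\ge0$. Since $S_{l,i}=S_{i-j,i}\,s^{kr}$, summing over $r$ gives \eqref{piper}.

If $\rho(A(1))\ge1$, the solution $(\pi_n)$ of Theorem \ref{main}$(i)$ is periodic, because it is unique. So is $v_n/v_{n-1}$, and we can write $v_n=z^{-n}U'_{[n]}$ with $z>0$ and a positive vector $U'$ with $U'_0=1$. Taking masses in \eqref{kappa} gives $A(z)U'=U'$. Hence $A(z)$ is finite and $\rho(A(z))=1$. By strict monotonicity $z\le1$, so $z=z_c$ and $U'=U$. Also $z_c<1$ if $\rho(A(1))>1$. The same summation over $r$ gives \eqref{piper}, with $\alpha=0$.

\emph{The rates.} Let $\rho(A(1))\ge1$. By \eqref{rate} it suffices to bound $Z_{0,n}$ from below. By \eqref{first},
\[
z_c^{-n}U_{[n]}=|\pi_0L_{0,n}|\le CZ_{0,n},
\]
which gives the exponential rate. Under the hypotheses of the critical case, $z_c=1$ and
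\[
T=\max_{0\le i<k}\ \sum_{l\le i}(i-l)K(l,i)U_{[l]}
\]
is finite, because $K(l,i)\le C\,q_l(s^{k\lfloor(i-l)/k\rfloor})$. Using $A(1)U=U$, we get for $n\ge1$
\[
nU_{[n]}-\sum_{0<l\le n}K(l,n)\,l\,U_{[l]}=\sum_{l\le n}\min(n-l,n)\,K(l,n)U_{[l]}\le T .
\]
Comparing sources with \eqref{renewal} gives $nU_{[n]}\le TZ_{0,n}$. \qed

\section{Some additional results}\label{additional}

\subsection{Several fittest types}

The remark following Conjecture 1 in \cite{CH} notes that, with several fittest types, the mass at each of them might not converge, and suggests adding up these masses. We show that non-convergence is the typical behaviour, and that it can affect the sum too.

Take an environment as in Theorem \ref{periodic}, with $\rho(A(1))<1$. For $\lambda\in\Pm(M)$, let $\Pi(\lambda)$ be the probability measure proportional to
\[
\lambda+\sum_{l\le0}\lambda(1/S_{l,0})\,\Gamma_{l,0}.
\]
The restriction of $\Pi(\lambda)$ to $M$ is a positive multiple of $\lambda$, so $\Pi$ is injective.

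\begin{proposition}\label{several}
\begin{enumerate}
\item If $p$ is admissible, every weak accumulation point of $(p_{kn})$ belongs to $\Pi(\Pm(M))$.
\item If $p(M)>0$, then $p_{kn}\to\Pi(p(\cdot\mid M))$ in total variation.
\item Let $\sigma\in\Pm(\X)$ have full support, and let $\mathcal D$ be the set of probability measures with a density with respect to $\sigma$, with the total variation distance. There is a dense $G_\delta$ subset of $\mathcal D$ consisting of admissible $p$ for which the set of weak accumulation points of $(p_{kn})$ is all of $\Pi(\Pm(M))$, provided $\sigma(M)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first point is \eqref{potential}, which was established for accumulation points in the proof of Theorem \ref{main}$(ii)$.

For the second, let $t=-kn\to-\infty$. For fixed $l\le0$, $S_{t,l}$ tends to $0$ off $M$ and equals $1/S_{l,0}$ on $M$. By dominated convergence in \eqref{first}, $pL_{t,0}$ converges in total variation to a positive multiple of $\Pi(p(\cdot\mid M))$.

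For the third, fix a countable base of the weak topology of $\Pm(\X)$. Let $O$ be a member of it containing some $\Pi(\lambda)$, and let $N\ge1$. Let $\mathcal W_{O,N}$ be the set of $p\in\Pm(\X)$ such that, for some $n\ge N$, $pL_{0,kn}\ne0$ and $p_{kn}\in O$. Each $L_n$ is weakly continuous, so $\mathcal W_{O,N}$ is weakly open, and its intersection with $\mathcal D$ is open in $\mathcal D$.

This intersection is also dense. Indeed, let $p\in\mathcal D$ and $0<\varepsilon<1$. Since $p(M)=0$, the second point shows that $(1-\varepsilon)p+\varepsilon\lambda\in\mathcal W_{O,N}$. As $\sigma$ has full support, $\mathcal D$ is weakly dense in $\Pm(\X)$. So $(1-\varepsilon)p+\varepsilon\lambda'\in\mathcal W_{O,N}$ for some $\lambda'\in\mathcal D$, and this measure is within $\varepsilon$ of $p$.

For $j\ge1$, the condition $p(\{s>1-1/j\})>0$ also defines an open dense subset of $\mathcal D$. The space $\mathcal D$ is complete, so by Baire's theorem the intersection of all these sets is a dense $G_\delta$. Its elements are admissible and have every $\Pi(\lambda)$ as an accumulation point.
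\end{proof}

The mass of the condensate is easy to compute. By the proof of the second point, $|\lambda L_{0,kn+i}|$ converges to some $W_i$, and $\Pi(\lambda)(M)=1/W_0$. By dominated convergence in \eqref{renewal}, $W=A(1)W+(\lambda(S_{0,i}))_{0\le i<k}$.

For example, take $\X=[0,1]$, $k=2$, $\beta_n=1/4$, $q_n=\delta_{1/2}$ and
\[
s_0(x)=\max(x,1/2),\qquad s_1(x)=\max(x,2-3x).
\]
Then $M=\{0,1\}$, \eqref{norm} holds with $x_0=1$, and $A(1)=\left(\begin{smallmatrix}1/3&1/6\\1/6&1/3\end{smallmatrix}\right)$. The measure $\Pi(\lambda)$ is carried by $\{0,1/2,1\}$, and $\Pi(\lambda)(M)=5/(10+2\lambda(\{0\}))$. So, for a generic initial density, the total mass $p_{2n}([0,1/4]\cup[3/4,1])$ near the fittest types accumulates at every point of $[5/12,1/2]$.

\subsection{Independent mutation probabilities}\label{iid}

Consider the model of \cite{Y1,Y2}: $\X=[0,1]$, $s_n(x)=x$, $q_n=q\neq\delta_0$, and the $\beta_n\in(0,1)$ are i.i.d. Let $m_j=\int x^jq(dx)$. We assume that $\E b_0<\infty$, which implies (H1), and that $\bar m=\sum_{j\ge1}m_j<\infty$. Set
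\[
a=\bar m\,\E b_0=\E\Big[\frac{\beta_0}{1-\beta_0}\Big]\int\frac{x}{1-x}\,q(dx).
\]
For constant $\beta_0$, the inequality $a<1$ is Kingman's criterion. Let $\tau\ni0$ be a renewal set whose gaps have law $(m_j/\bar m)_{j\ge1}$, with distribution $\mathbf P$ and expectation $\mathbf E$.

\begin{proposition}\label{annealed}
If $a<1$, condensation occurs. If
\begin{equation}\label{weak}
\frac{\operatorname{Var}(b_0)}{(\E b_0)^2}\ \sum_{n\ge1}\mathbf P(n\in\tau)^2<1,
\end{equation}
then condensation occurs if and only if $a<1$.
\end{proposition}

The proof is the usual second moment argument for pinning models; see for instance \cite{La}.

\begin{proof}
Let $\omega_n=b_{-n}/\E b_0$. In \eqref{defZ} with $n=0$, appending the index $0$ to a term multiplies it by $b_0$. Since $1+b_0=1/(1-\beta_0)$, reversing time gives
\[
(1-\beta_0)Z_0=\sum_{r\ge0}a^r\sum_{0=n_0<n_1<\dots<n_r}\ \prod_{j=1}^r\omega_{n_j}\frac{m_{n_j-n_{j-1}}}{\bar m}.
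\]
The expectation of the right side is $\sum_ra^r$, which proves the first claim.

Now let $a\ge1$ and assume \eqref{weak}. For every $N$,
\[
Z_0\ge T_N:=\mathbf E\Big[\sum_{n\in\tau\cap[0,N]}\ \prod_{l\in\tau\cap[1,n]}\omega_l\Big],\qquad \E T_N=\sum_{n=0}^N\mathbf P(n\in\tau)\xrightarrow[N\to\infty]{}\infty .
\]
Writing $\omega_l=1+(\omega_l-1)$ and using the renewal property, we obtain
\[
T_N=\sum_{B\subset\{1,\dots,N\}}\mathbf P(B\subset\tau)\,\E[T_{N-\max B}]\prod_{l\in B}(\omega_l-1),\qquad\max\emptyset=0 .
\]
The products are orthogonal, so
\[
\frac{\E T_N^2}{(\E T_N)^2}\le\sum_B\operatorname{Var}(\omega_1)^{|B|}\,\mathbf P(B\subset\tau)^2\le\sum_{r\ge0}\Big(\operatorname{Var}(\omega_1)\sum_{n\ge1}\mathbf P(n\in\tau)^2\Big)^r<\infty .
\]
By the Paley--Zygmund inequality, the probability that $T_N\ge\E T_N/2$ is bounded away from $0$. Hence $Z_0=\infty$ with positive probability, and so almost surely.
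\end{proof}

For instance, let $q(dx)=\theta(1-x)^{\theta-1}dx$ with $1<\theta<3/2$. Then $m_j\sim cj^{-\theta}$ for some $c>0$. Doney's local renewal theorem \cite{D} states that a gap law with such asymptotics, for $1<\theta<2$, satisfies $\mathbf P(n\in\tau)\sim c'n^{\theta-2}$. The series in \eqref{weak} is therefore finite, and $a<1$ is the exact criterion whenever the relative variance of $b_0$ is small enough. The support of $q$ reaches the top fitness here, so this falls in the case left open in \cite{Y1}.

\appendix
\section{Appendix}

We used the following parts of Perron--Frobenius theory \cite[Chapter 8]{Me}, for an irreducible nonnegative matrix $A$. The spectral radius $\rho(A)$ is the only eigenvalue with a positive eigenvector, and that eigenvector is unique up to a factor. If $A\le A'$ entrywise and $A\ne A'$, then $\rho(A)<\rho(A')$. If $AW<W$ coordinatewise for a positive vector $W$, then $\rho(A)<1$.

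The two lemmas below are standard, and we include their proofs for completeness.

\begin{lemma}\label{wald}
Assume \textup{(H1)} and $\eta=1$. Almost surely, for every $n$ and every compact $F\subset\X\setminus M$, $\max_FS_{m,n}\to0$ as $m\to-\infty$.
\end{lemma}

\begin{proof}
Let $x\notin M$. By continuity and monotone convergence, $\E\log\sup_Bs_0$ decreases to $\log s(x)<0$ as the open ball $B$ shrinks to $x$. For a ball $B$ with $\E\log\sup_Bs_0<0$, the ergodic theorem gives $\sup_BS_{m,n}\to0$ almost surely. Countably many such balls cover $\X\setminus M$, and finitely many of these cover $F$.
\end{proof}

\begin{lemma}\label{cob}
Let $Y$ and $Y'$ be finite nonnegative random variables with the same law. If $(Y-Y')^+$ is integrable, then $Y-Y'$ is integrable and has mean $0$.
\end{lemma}

\begin{proof}
The variable $\min(Y,N)-\min(Y',N)$ has mean $0$. As $N\to\infty$, its positive and negative parts increase to those of $Y-Y'$. The claim follows by monotone convergence.
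\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG} V. Bansaye, B. Cloez and P. Gabriel. Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions. \emph{Acta Appl. Math.} 166 (2020), 29--72.

\bibitem{CG} B. Cloez and P. Gabriel. Fast, slow convergence, and concentration in the house of cards replicator-mutator model. arXiv:2203.07924.

\bibitem{CH} C. Coron and O. H\'enard. A periodic Kingman model for the balance between mutation and selection. arXiv preprint, version of May 2024.

\bibitem{DG} P. Del Moral and A. Guionnet. On the stability of interacting processes with applications to filtering and genetic algorithms. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001), 155--194.

\bibitem{DM} S. Dereich and P. M\"orters. Emergence of condensation in Kingman's model of selection and mutation. \emph{Acta Appl. Math.} 127 (2013), 17--26.

\bibitem{D} R. A. Doney. One-sided local large deviation and renewal theorems in the case of infinite mean. \emph{Probab. Theory Related Fields} 107 (1997), 451--465.

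\bibitem{G} G. Giacomin. \emph{Random Polymer Models}. Imperial College Press, 2007.

\bibitem{K} J. F. C. Kingman. A simple model for the balance between selection and mutation. \emph{J. Appl. Probab.} 15 (1978), 1--12.

\bibitem{La} H. Lacoin. The martingale approach to disorder irrelevance for pinning models. \emph{Electron. Commun. Probab.} 15 (2010), 418--427.

\bibitem{Me} C. D. Meyer. \emph{Matrix Analysis and Applied Linear Algebra}. SIAM, 2000.

\bibitem{M} J.-C. Mourrat. On the delocalized phase of the random pinning model. arXiv:1010.4671.

\bibitem{Y1} L. Yuan. Kingman's model with random mutation probabilities: convergence and condensation I. \emph{Adv. Appl. Probab.} 54 (2022), 311--335.

\bibitem{Y2} L. Yuan. Kingman's model with random mutation probabilities: convergence and condensation II. \emph{J. Stat. Phys.} 181 (2020), 870--896.

\end{thebibliography}

\end{document}
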